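# A short proof that solitary water waves carrying a vortex dipole are unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Le's theorem that small solitary capillary–gravity waves carrying a finite dipole are orbitally unstable. We raise the two vortices slightly. Conservation of energy and momentum then forces their vertical displacement to dominate the whole perturbation, and their horizontal separation, with one explicit correction, grows exponentially. The proof uses no spectral theory, no moment of instability and no abstract instability theorem.

## 1. The problem and the result

### The equations

Identify $(x,y)$ with $\zeta=x+iy$. The fluid occupies $\Omega=\{y<\eta(x)\}$, with surface $S$. Put $N=(-\eta',1)$ and $\partial_N=N\cdot\nabla$. Unless a domain is shown, $\int$ means $\int_{\mathbb R}dx$, with functions of $(x,y)$ evaluated on $S$. Gravity $g>0$ and surface tension $b>0$ are fixed.

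There are point vortices at $z_j=x_j+iy_j$, $j=1,2$, with circulations $\epsilon k_j$, where $k_1=\gamma_1>0$ and $k_2=-\gamma_2<0$. Define real functions $\Gamma,\Theta$ and the Kirchhoff–Routh function $H$ by

$$
\Gamma+i\Theta=\sum_j\frac{k_j}{2\pi}\log\frac{\zeta-z_j}{\zeta-\bar z_j},
$$

$$
4\pi H(z)=\gamma_1^2\log|2y_1|+\gamma_2^2\log|2y_2|+\gamma_1\gamma_2\log\frac{(x_1-x_2)^2+(y_1-y_2)^2}{(x_1-x_2)^2+(y_1+y_2)^2}.
$$

Only derivatives of $\Theta$ will occur. We have $\nabla\Theta=(-\Gamma_y,\Gamma_x)$, and $\Gamma=\Theta_y=0$ on $y=0$.

The velocity is $v=\nabla\Phi+\epsilon\nabla\Theta$, where $\Phi$ is the finite-energy harmonic function in $\Omega$ with trace $\varphi$ on $S$. The state $u=(\eta,\varphi,z)$ obeys the kinematic, Bernoulli and Helmholtz–Kirchhoff equations [Le, §2]:

$$
\eta_t=v\cdot N,\qquad \varphi_t-\Phi_y\eta_t+\epsilon\Theta_t=-B,\qquad \dot z_j=W_j, \tag{1}
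$$

where

$$
B=\tfrac12|v|^2+g\eta-b\Big(\frac{\eta'}{\sqrt{1+\eta'^2}}\Big)',\qquad
W_j=\nabla\Phi(z_j)+\frac{\epsilon}{k_j}(H_{y_j},-H_{x_j}).
$$

Fix $m>3$. States belong to

$$
\mathbb W=H^m\times(\dot H^{1/2}\cap\dot H^{m-1/2})\times\mathbb C^2,
$$

with $z_1\ne z_2$ below $S$ and $\bar z_1,\bar z_2$ above it. A *solution* is a continuous curve of states satisfying (1) in the sense of distributions. Let $T(s)$ be horizontal translation by $s$. A state $U$ is a *travelling wave* of speed $c$ if $T(ct)U$ is a solution. Its tubular neighbourhoods are

$$
\mathcal U_\nu=\{u:\ \inf_s\|u-T(s)U\|_{\mathbb W}<\nu\}.
$$

### What was known

Let $0<\rho_0<a_0$ and $\gamma_1^0,\gamma_2^0>0$ satisfy

$$
\gamma_2^0(a_0^3-\rho_0^3)=\gamma_1^0(a_0^3+\rho_0^3). \tag{2}
$$

Following [SWZ, V], Le [Le, Theorem 1.1] constructed for small $\epsilon$ a family of travelling waves with $\gamma_j$ near $\gamma_j^0$ and vortices near $-i(a_0\mp\rho_0)$. We recall the construction in Section 5. His main result is the following.

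**Theorem 1** ([Le, Theorem 1.3]). *Let $U$ be a wave in this family, with $\epsilon\ne0$ sufficiently small. Assume local existence: for some $\nu_1,t_0>0$, every datum in $\mathcal U_{\nu_1}$ has a unique solution on $[0,t_0)$. Then there is $\nu_0>0$ such that, for every $0<\nu<\nu_0$, some solution starting in $\mathcal U_\nu$ leaves $\mathcal U_{\nu_0}$ in finite time.*

Le's argument rests on the abstract instability theorem of Varholm, Wahlén and Walsh [VWW], which extends that of Grillakis, Shatah and Strauss [GSS]. He checks its hypotheses on a scale of three spaces, computes the full second variation of the energy, analyses its spectrum following Mielke [M], and finds the sign of the second derivative of the moment of instability. I know of no other proof. The recent paper [SWZh] lists [VWW] and [Le] as the only earlier stability results for waves of this kind.

### What is new

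We deduce Theorem 1 from a quantitative statement about a single wave.

**Theorem 2.** *For each $M\ge1$ there are $\epsilon_0,r,\mu>0$ with the following property. Let $0<|\epsilon|\le\epsilon_0$. Let $U=(\eta_*,\varphi_*,z_*)$ be a travelling wave of speed $c$, with $z_{1*}=-i(a-\rho)$ and $z_{2*}=-i(a+\rho)$, such that*

$$
\gamma_1,\gamma_2,\rho,a-\rho\in[M^{-1},M],\qquad
|c|+\|\eta_*\|_{H^2}+\|\varphi_*\|_{\dot H^{1/2}}+\|\nabla\Phi_*\|_{L^\infty}\le M|\epsilon|. \tag{3}
$$

*For $0<q_0<r$, let $u_0$ be obtained from $U$ by raising the $j$th vortex by $q_0/\gamma_j$, $j=1,2$. Let $u$ be a solution on $[0,t_1]$ with datum $u_0$, and put $q=\gamma_2(y_2-y_{2*})$. If $|q|\le r$ and $\|\eta'\|_{L^\infty}\le1$ on $[0,t_1]$, then*

$$
q(t)\ge\mu\,q_0\,e^{\mu|\epsilon|t}\qquad(0\le t\le t_1).
$$

Thus the unstable data are explicit, and the escape time is $O(|\epsilon|^{-1}\log(1/q_0))$. Unless the surface steepens or the solution ceases to exist, the lower vortex rises by a distance independent of $\epsilon$ and $q_0$.

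The scheme of an invariant region carrying a monotone function goes back to Chetaev [C] and also underlies [GSS]. The new point is that both can be written down directly here. Surface waves affect the relative speed of the vortices at leading order, but this effect is a total time derivative up to small terms. The functional $X$ in (11) removes it.

Beyond textbook analysis, we use only the following standard facts about the Dirichlet problem (see [La, Chapters 2–3] and, for infinite depth, also [SWZ]).

**(D)** For $\eta\in H^m$ and $\varphi\in\dot H^{1/2}\cap\dot H^{m-1/2}$,
$$\|\nabla\Phi\|_{H^2(\Omega)}\le C(\|\eta\|_{H^m})\|\varphi\|_{\dot H^{1/2}\cap\dot H^{m-1/2}}.$$
The map $(\eta,\varphi)\mapsto G(\eta)\varphi:=\partial_N\Phi$ is smooth into $\dot H^{-1/2}\cap\dot H^{m-3/2}$, and $G(0)=|\partial_x|$.

In particular, $\nabla\Phi$ is continuous up to $S$ and tends to zero at infinity.

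## 2. Energy and momentum

The conservation laws are known in principle [Z, RW, VWW]. We derive them to keep the proof self-contained.

In Sections 2–4, $U$ is as in Theorem 2, $\epsilon$ is small, and constants depend only on $g,b,M$. Put $\ell=1/(3M)$, so that $y_{j*}\le-3\ell$. We consider states with

$$
\|\eta\|_{H^1}<\ell/2,\qquad |z-z_*|<\ell\ \text{ after a horizontal translation}. \tag{4}
$$

For a function $f(x,y;z)$, write

$$
[f](x)=\int_0^{\eta(x)}f(x,y;z)\,dy=\eta(x)\int_0^1f(x,s\eta(x);z)\,ds. \tag{5}
$$

We use this only when $f$ is built from derivatives of $\Theta$ in $(x,y,z)$ by sums and products. Such an $f$ and all its derivatives are $O((1+|x|)^{-1})$ for $|y|\le\ell$ and $|z-z_*|\le\ell$. By the chain rule and the algebra property of $H^1(\mathbb R)$, the last integral in (5) is a smooth $H^1$-valued function of $(\eta,z)\in H^1\times\mathbb C^2$, bounded together with its derivatives. Hence $[f]$ is smooth with values in $H^1\cap L^1$. Recall also that $|\int\varphi'h|\le\|\varphi\|_{\dot H^{1/2}}\|h\|_{H^1}$.

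Define

$$
K=\tfrac12\int_\Omega|\nabla\Phi|^2,\qquad V=\int\Big(\tfrac g2\eta^2+b\big(\sqrt{1+\eta'^2}-1\big)\Big),
$$

$$
\begin{aligned}
E&=K+V+\epsilon^2H+\epsilon\int\varphi'[\Theta_x]+\frac{\epsilon^2}{2}\int\big[|\nabla\Theta|^2\big],\\
P&=\epsilon\sum_jk_jy_j+\int\varphi'\eta+\epsilon\int[\Theta_x].
\end{aligned} \tag{6}
$$

To handle $K$ we flatten the domain. For $y<0$, set $\sigma=(1+y/\ell)_+\,\eta(x)$ and $\psi(x,y)=\Phi(x,y+\sigma)$. Then

$$
K=\tfrac12\int_{y<0}A\nabla\psi\cdot\nabla\psi,\qquad
A=A(\nabla\sigma)=\begin{pmatrix}1+\sigma_y&-\sigma_x\\-\sigma_x&\dfrac{1+\sigma_x^2}{1+\sigma_y}\end{pmatrix}.
$$

The function $\psi\in\dot H^1$ minimises this integral among functions with trace $\varphi$. By Lax–Milgram it depends smoothly on $(\eta,\varphi)\in W^{1,\infty}\times\dot H^{1/2}$. Minimality gives, for *any* $\chi\in\dot H^1$ with trace $\delta\varphi$,

$$
\delta K=\int_{y<0}\Big(A\nabla\psi\cdot\nabla\chi+\tfrac12\,\delta A\,\nabla\psi\cdot\nabla\psi\Big). \tag{7}
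$$

For a variation $\delta u\in H^{m-3/2}\times H^1\times\mathbb C^2$, put $\delta\Theta=\nabla_z\Theta\cdot\delta z$ and
$$\delta\Pi=\delta\varphi-\Phi_y\delta\eta+\epsilon\,\delta\Theta .$$
Let $\wedge$ denote the determinant of two plane vectors.

**Lemma 3.** *We have*

$$
\begin{aligned}
\delta E&=\int(v\cdot N\,\delta\Pi+B\,\delta\eta)+\epsilon\sum_jk_j\,W_j\wedge\delta z_j,\\
\delta P&=\int(-\eta'\,\delta\Pi+v_1\,\delta\eta)+\epsilon\sum_jk_j\,\delta y_j.
\end{aligned} \tag{8}
$$

*Consequently $E$ and $P$ are conserved, and $U$ is a critical point of $F=E-cP$.*

*Proof.* Define $\theta$ on $\Omega$ by $\theta(x,y+\sigma)=\delta\sigma(x,y)$. The second term of (7) equals $\int_\Omega\nabla\theta\cdot(\tfrac12|\nabla\Phi|^2e_2-\Phi_y\nabla\Phi)$, and the field in parentheses is divergence free. So (7) becomes the classical formula

$$
\delta K=\int\Big(\partial_N\Phi\,(\delta\varphi-\Phi_y\delta\eta)+\tfrac12|\nabla\Phi|^2\delta\eta\Big).
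$$

For variations of $\eta$ and $\varphi$, (8) now follows from the identities

$$
[\Theta_x]=-\Gamma|_S,\qquad (\Gamma|_S)'=\partial_N\Theta,\qquad \varphi'=\Phi_x+\eta'\Phi_y,\qquad
\varphi'\Theta_x=\nabla\Phi\cdot\nabla\Theta-\Phi_y\partial_N\Theta .
$$

Next vary $z$ alone. The function $(\Phi_x-i\Phi_y)(\delta\Gamma+i\delta\Theta)$ is meromorphic in $\Omega$ and is $o(1/|\zeta|)$ at infinity. Its second factor has residue $-k_j\delta z_j/2\pi$ at $z_j$. On $S$ we have $(\Phi_x-i\Phi_y)\,d\zeta=(\varphi'-i\partial_N\Phi)\,dx$. Since increasing $x$ runs clockwise around $\Omega$, the real part of the residue theorem gives

$$
-\int\varphi'\,\delta\Gamma=\int\partial_N\Phi\,\delta\Theta+\sum_jk_j\nabla\Phi(z_j)\wedge\delta z_j .
$$

The divergence theorem between $y=0$ and $S$ gives

$$
\int[\nabla\Theta\cdot\nabla\delta\Theta]=\int\partial_N\Theta\,\delta\Theta,\qquad
\int[\delta\Theta_x]=-\int\eta'\,\delta\Theta .
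$$

Together with $\delta H=\sum_j(H_{y_j},-H_{x_j})\wedge\delta z_j$, these prove (8).

Now consider the antisymmetric form

$$
\omega(\delta_1u,\delta_2u)=\int(\delta_1\eta\,\delta_2\Pi-\delta_1\Pi\,\delta_2\eta)+\epsilon\sum_jk_j\,\delta_1z_j\wedge\delta_2z_j .
$$

The generator of translations, $\tau=(-\eta',-\varphi',1,1)$, has $\delta\Pi=-v_1$. So by (1), the formulas (8) say that $dE=\omega(u_t,\cdot)$ and $dP=\omega(\tau,\cdot)$.

By (1) and (D), $u_t$ is continuous in time with values in $H^{m-3/2}\times H^1\times\mathbb C^2$. Since $H^{m-3/2}\subset W^{1,\infty}$, the chain rule applies. It gives $\dot E=\omega(u_t,u_t)=0$ and $\dot P=\omega(\tau,u_t)=-dE(\tau)=0$, because $E$ is translation invariant.

At $U$ we have $u_t=c\tau$, so $dF(U)=0$. By density, this extends to all $\delta\varphi\in\dot H^{1/2}$. ∎

## 3. Three estimates

### The saddle of $H$

As coordinates for the vortices, use $x_2$ and

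$$
\xi=x_1-x_2,\qquad p=\sum_jk_j(y_j-y_{j*}),\qquad q=\gamma_2(y_2-y_{2*}).
$$

Then $\partial_q=\gamma_1^{-1}\partial_{y_1}+\gamma_2^{-1}\partial_{y_2}$. The function $H$ depends only on $(\xi,p,q)$ and is even in $\xi$. So at $z_*$ we have $H_{\xi q}=0$, and

$$
\alpha:=H_{\xi\xi}(z_*)=\frac{\gamma_1\gamma_2}{8\pi}\Big(\frac1{\rho^2}-\frac1{a^2}\Big)>0.
$$

Differentiating twice in the heights gives

$$
-\sum_{i,j}H_{y_iy_j}(z_*)h_ih_j=\alpha(h_1-h_2)^2+\frac1{4\pi}\Big(\frac{\gamma_1^2h_1^2}{(a-\rho)^2}-\frac{2\gamma_1\gamma_2h_1h_2}{a^2}+\frac{\gamma_2^2h_2^2}{(a+\rho)^2}\Big). \tag{9}
$$

This form is positive definite, because $(a-\rho)(a+\rho)<a^2$. In particular,

$$
\beta:=-H_{qq}(z_*)>0. \tag{10}
$$

By compactness, $\alpha$ and $\beta$ lie between positive constants depending only on $M$.

### The corrected separation

Take $\delta u=\partial_q$ in (8). Along a solution this gives $\epsilon^{-1}E_q=\dot\xi+\int\eta_t\Theta_q$. Hence the translation-invariant functional

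$$
X=\xi+\int[\Theta_q] \tag{11}
$$

satisfies the exact identity

$$
\dot X=\epsilon^{-1}E_q+L\cdot W,\qquad L=\int[\nabla_z\Theta_q],\quad W=(W_1,W_2). \tag{12}
$$

### The estimates

Given a state, translate it so that $x_2=0$, and define its distance $D$ from $U$ by

$$
w^2=\epsilon^{-2}\big(\|\eta-\eta_*\|_{H^1}^2+\|\nabla(\psi-\psi_*)\|_{L^2}^2\big),\qquad D^2=w^2+\xi^2+p^2+q^2 .
$$

The trace inequality gives $\|\varphi-\varphi_*\|_{\dot H^{1/2}}\le|\epsilon|w$. If $|\epsilon|$ and $D$ are below a small constant, the bounds in (4) hold with room to spare.

**Lemma 4.** *Suppose that $\|\eta'\|_{L^\infty}\le1$ and that $|\epsilon|$ and $D$ are below a small constant. Put $R=|p|+|\epsilon|D+D^2$. Then:*

**(a)** $\epsilon^{-1}\big(P(u)-P(U)\big)=p+O(|\epsilon|D)$.

**(b)** $\epsilon^{-2}\big(F(u)-F(U)\big)=Q+\frac\alpha2\xi^2-\frac\beta2q^2+O(RD)$, *where $Q\ge w^2/C$, and $Q=0$ if $w=0$.*

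**(c)** $X(u)-X(U)=O(D)$, *and along a solution* $\epsilon^{-1}\dot X=-\beta q+O(R)$.

*Proof.* Use the scaled variables $(\eta/\epsilon,\varphi/\epsilon,z)\in H^1\times\dot H^{1/2}\times\mathbb C^2$. In these variables the segment from $U$ to $u$ is bounded, by (3), and has length $O(D)$. Write $\mathcal O(\epsilon^n)$ for a functional which, with its first two derivatives in these variables, is bounded by $C|\epsilon|^n$ on that segment. Each bracket (5) contains a factor $\eta$, and so a factor $\epsilon$. Therefore

$$
\begin{aligned}
E&=K+V+\epsilon^2H+\mathcal O(\epsilon^3), & P&=\text{const}+\epsilon p+\mathcal O(\epsilon^2),\\
X&=\xi+\mathcal O(\epsilon), & L&=\mathcal O(\epsilon).
\end{aligned} \tag{13}
$$

This proves (a) and the first half of (c).

For (b), write $\operatorname{Rem}J=J(u)-J(U)-dJ(U)(u-U)$ for a functional $J$. Since $dF(U)=0$ and $|c|\le M|\epsilon|$, (13) gives

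$$
F(u)-F(U)=\operatorname{Rem}K+\operatorname{Rem}V+\epsilon^2\operatorname{Rem}H+O(|\epsilon|^3D^2).
$$

By Taylor's formula, $\operatorname{Rem}H=\frac\alpha2\xi^2-\frac\beta2q^2+O(|p|D+D^3)$. Since $\sqrt{1+s^2}$ is uniformly convex on $[-1,1]$, we have $\operatorname{Rem}V\ge\|\eta-\eta_*\|_{H^1}^2/C$.

For $K$, put $\hat\psi=\psi-\psi_*$ and $\hat\sigma=\sigma-\sigma_*$, and take $\chi=\hat\psi$ in (7). Then

$$
\operatorname{Rem}K=\int_{y<0}\Big(\tfrac12A\nabla\hat\psi\cdot\nabla\hat\psi+(A-A_*)\nabla\psi_*\cdot\nabla\hat\psi+\tfrac12\big(A-A_*-dA_*(\nabla\hat\sigma)\big)\nabla\psi_*\cdot\nabla\psi_*\Big).
$$

On the rectangle $|\sigma_x|\le1$, $|\sigma_y|\le\frac12$, the matrix $A$ is smooth and uniformly positive definite. Also $|\nabla\psi_*|\le C|\epsilon|$ by (3). By Young's inequality the integrand is at least $|\nabla\hat\psi|^2/C-C\epsilon^2|\nabla\hat\sigma|^2$. Since $\|\nabla\hat\sigma\|_{L^2}\le C\|\eta-\eta_*\|_{H^1}$, the negative term is absorbed by $\operatorname{Rem}V$. This proves (b), with $Q=\epsilon^{-2}(\operatorname{Rem}K+\operatorname{Rem}V)$.

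It remains to estimate $\dot X$. In $y<-\ell$ the functions $\psi=\Phi$ and $\psi_*=\Phi_*$ are harmonic. Interior estimates give $|\nabla\hat\psi|\le C|\epsilon|w$ and $|\nabla^2\Phi_*|\le C|\epsilon|$ in $y\le-2\ell$. Hence $W(u)-W(U)=O(|\epsilon|D)$. Moreover $W_j(U)=(c,0)=O(|\epsilon|)$.

The right side of (12) vanishes at $U$, because $X$ is constant along $T(ct)U$. Subtract its value at $U$ and use (13), noting that $K$ and $V$ do not depend on $q$:

$$
\dot X=\epsilon\big(H_q(z)-H_q(z_*)\big)+O(\epsilon^2D).
$$

Finally, $H_q(z)-H_q(z_*)=-\beta q+O(|p|+D^2)$. ∎

## 4. Proof of Theorem 2

Let $\lambda>0$ be a small constant, and put $\kappa=\epsilon_0+\lambda$. The constants below do not depend on $\kappa$. Initially $w=\xi=p=0$ and $D=q=q_0$. Consider first an interval $[0,t_2]\subset[0,t_1]$ on which $D\le\lambda$.

**Step 1: $q$ dominates the perturbation.** Conservation of $P$ and Lemma 4(a) give $|p|\le C|\epsilon|(D+q_0)$. Therefore

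$$
|p|\le R\le C\kappa(D+q_0). \tag{14}
$$

Conservation of $F$ and Lemma 4(b), applied at times $0$ and $t$, give

$$
\frac{w^2}{C}+\frac\alpha2\xi^2+\frac\beta2q_0^2\le\frac\beta2q^2+C\kappa(D+q_0)^2 .
$$

Add $p^2+q^2$ to both sides and use (14). This gives $(D+q_0)^2\le Cq^2+C\kappa(D+q_0)^2$. For small $\kappa$ it follows that $D+q_0\le C_0|q|$, with $C_0\ge1$. So $q$ never vanishes, and since $q(0)>0$,

$$
D+q_0\le C_0\,q. \tag{15}
$$

**Step 2: growth.** Put

$$
Y(t)=q_0-\operatorname{sgn}(\epsilon)\big(X(u(t))-X(u_0)\big).
$$

By Lemma 4(c) and (15), $Y\le C_1q$. By Lemma 4(c), (14) and (15), for small $\kappa$,

$$
\dot Y\ge|\epsilon|(\beta-C\kappa)\,q\ge\frac\beta2|\epsilon|\,q\ge\frac{\beta}{2C_1}|\epsilon|\,Y .
$$

Hence $C_1q(t)\ge Y(t)\ge q_0\exp(\beta|\epsilon|t/2C_1)$. This is the claimed bound on $[0,t_2]$, for a constant $\mu>0$.

**Step 3: continuation.** Fix $\epsilon_0$ and $\lambda$ small enough for Steps 1 and 2, and set $r=\lambda/(2C_0)$. The function $D$ is continuous in time, and $D(0)=q_0<\lambda$. As long as $D\le\lambda$, (15) and the hypothesis $|q|\le r$ give $D\le\lambda/2$. So $D\le\lambda$, and with it (4), holds on all of $[0,t_1]$. ∎

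## 5. Proof of Theorem 1

### The waves satisfy (3)

This is immediate from their construction, which we recall from [Le, §2] and [SWZ]. Write

$$
(\eta,\varphi,\Phi,v,c)=\epsilon(\tilde\eta,\tilde\varphi,\tilde\Phi,\tilde v,\tilde c),
$$

with $\tilde\eta$ even, $\tilde\varphi$ odd and $x_1=x_2=0$. The vertical velocities of the vortices vanish by symmetry, and the travelling-wave equation $u_t=c\tau$ becomes

$$
\begin{aligned}
g\tilde\eta-b\Big(\frac{\tilde\eta'}{\sqrt{1+\epsilon^2\tilde\eta'^2}}\Big)'+\epsilon\big(\tfrac12|\tilde v|^2-\tilde c\,\tilde v_1\big)&=0,\\
G(\epsilon\tilde\eta)\tilde\varphi+\big(\Gamma(x,\epsilon\tilde\eta)+\epsilon\tilde c\,\tilde\eta\big)'&=0,\\
\tilde\Phi_x(z_j)+H_{y_j}/k_j-\tilde c&=0\qquad(j=1,2).
\end{aligned}
$$

By (D), the left sides define a smooth map into $H^{m-2}_{\rm even}\times(\dot H^{-1/2}\cap\dot H^{m-3/2})_{\rm odd}\times\mathbb R^2$. At the heights $y_1=-(a-\rho)$ and $y_2=-(a+\rho)$,

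$$
\frac{4\pi H_{y_1}}{k_1}=-\frac{\gamma_1}{a-\rho}+\gamma_2\Big(\frac1\rho+\frac1a\Big),\qquad
\frac{4\pi H_{y_2}}{k_2}=\frac{\gamma_2}{a+\rho}+\gamma_1\Big(\frac1\rho-\frac1a\Big).
$$

Condition (2) says that these have a common value $4\pi\tilde c_0$ at $(a_0,\rho_0,\gamma_1^0,\gamma_2^0)$. So at $\epsilon=0$ there is a solution with $\tilde\eta=\tilde\varphi=0$.

At this solution the derivative in $(\tilde\eta,\tilde\varphi,y_1,y_2)$ is block triangular. Its diagonal blocks are $g-b\partial_x^2$, $|\partial_x|$ and $(H_{y_iy_j}/k_i)$. All three are invertible, the last by (9). The implicit function theorem gives a locally unique solution for $(\epsilon,\tilde c,\gamma_1,\gamma_2)$ near $(0,\tilde c_0,\gamma_1^0,\gamma_2^0)$. This is Le's family; he writes the same equations using the harmonic conjugate of $\Phi$.

The scaled quantities are bounded on this neighbourhood. By (D) and the embedding $H^2(\Omega)\subset L^\infty$, condition (3) holds there with a single $M$.

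### Conclusion

Let $0<|\epsilon|\le\epsilon_0$. Choose $\nu_0\le\nu_1$ so small that every state in $\mathcal U_{\nu_0}$ has $|q|<r$ and $\|\eta'\|_{L^\infty}<1$. Given $0<\nu<\nu_0$, choose $q_0>0$ so small that $u_0\in\mathcal U_\nu$.

By the local existence assumption, the solution with datum $u_0$ can be continued as long as it stays in $\mathcal U_{\nu_0}$. While it stays there, Theorem 2 gives $\mu q_0e^{\mu|\epsilon|t}\le q(t)<r$. It therefore leaves $\mathcal U_{\nu_0}$ no later than

$$
t=\frac1{\mu|\epsilon|}\log\frac{r}{\mu q_0}.\qquad∎
$$

**Remark on signs.** In the arXiv version of [Le], the terms $\epsilon^2H$ in $E$ and $\epsilon\sum k_jy_j$ in $P$ appear with signs opposite to those in (6), and the Hessian of $F$ is found to have one negative direction. For the functionals (6), whose conservation is proved in Lemma 3, formulas (9) and (13) give two negative directions. The index-one criterion of [VWW] therefore does not apply to them as it stands. I have not compared the journal version. The proof above needs no index count and confirms the theorem as stated.

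## References

[C] N. G. Chetaev, *The Stability of Motion*, Pergamon Press, 1961.

[GSS] M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry I, *J. Funct. Anal.* 74 (1987), 160–197.

[La] D. Lannes, *The Water Waves Problem: Mathematical Analysis and Asymptotics*, Math. Surveys Monogr. 188, AMS, 2013.

[Le] H. Le, On the existence and instability of solitary water waves with a finite dipole, *SIAM J. Math. Anal.* 51 (2019); arXiv:1812.03341. Numbering refers to the arXiv version.

[M] A. Mielke, On the energetic stability of solitary water waves, *Phil. Trans. R. Soc. Lond. A* 360 (2002), 2337–2358.

[RW] A. Rouhi, J. Wright, Hamiltonian formulation for the motion of vortices in the presence of a free surface for ideal flow, *Phys. Rev. E* 48 (1993), 1850–1865.

[SWZ] J. Shatah, S. Walsh, C. Zeng, Travelling water waves with compactly supported vorticity, *Nonlinearity* 26 (2013), 1529–1564.

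[SWZh] G. Slease, S. Walsh, R. Zhong, Existence and stability of capillary-gravity wave-borne vortices, arXiv:2609.29791 (2026).

[V] K. Varholm, Solitary gravity-capillary water waves with point vortices, *Discrete Contin. Dyn. Syst.* 36 (2016); arXiv:1503.06143.

[VWW] K. Varholm, E. Wahlén, S. Walsh, On the stability of solitary water waves with a point vortex, *Comm. Pure Appl. Math.* 73 (2020); arXiv:1811.08024.

[Z] V. E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, *J. Appl. Mech. Tech. Phys.* 9 (1968), 190–194.
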